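# Stationary solutions of fractionally filtered delay equations: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis, Nielsen and Rohde gave sufficient conditions for their stochastic fractional delay differential equation to have a stationary solution. We give necessary and sufficient conditions, valid for every fractional order, every finite delay measure and every Lévy noise, and we describe all integrable stationary solutions. Under a tail condition on the delay measure that is weaker than theirs, we also classify all strictly stationary solutions, with no assumption of moments, causality or linearity.

## 1. Introduction and results

Let $0<\beta<1$ and let $\eta$ be a finite signed measure on $[0,\infty)$. Let $L$ be a two-sided real Lévy process, not identically zero, with Lévy measure $\nu$. The equation of [4] is
$$
X_t-X_s=\frac1{\Gamma(1-\beta)}\int_{-\infty}^t\big[(t-u)^{-\beta}-(s-u)_+^{-\beta}\big]\int X_{u-v}\,\eta(dv)\,du+L_t-L_s. \tag{1}
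$$
A *solution* is a measurable, strictly stationary process $X$ such that for each $s<t$, almost surely, the double integral converges absolutely and (1) holds. It is *integrable* if $E|X_0|<\infty$; in [4] this is part of the definition. It is *causal* if $(X_s)_{s\le t}$ is independent of $(L_u-L_t)_{u\ge t}$ for each $t$.

Write $\hat f(y)=\int e^{-iyt}f(t)\,dt$. With principal powers, put
$$
h(z)=z^{1-\beta}-\int e^{-zv}\eta(dv)\quad(\operatorname{Re}z\ge0),\qquad \Delta(y)=(iy)^\beta h(iy),\qquad Z=\{y\in\mathbb R:\Delta(y)=0\}.
$$
Our $h(z)$ is $h(-z)$ in [4].

### Previous results

The main theorem of Davis, Nielsen and Rohde [4, Theorem 3.2] assumes that:

- $\beta<1/2$ and $\int v\,|\eta|(dv)<\infty$;
- $EL_1=0$ and $EL_1^2<\infty$;
- $h$ has no zero in $\operatorname{Re}z\ge0$.

It gives a moving-average solution, unique among square-integrable purely non-deterministic processes. The authors note that, for existence, it suffices that $h$ has no zero on the imaginary axis. In Remark 3.4 they sketch existence for symmetric $\alpha$-stable noise with $\beta<1-1/\alpha$ and leave uniqueness open. To my knowledge these are still the best results for (1).

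Related equations are better understood. Necessary and sufficient conditions are due to Gushchin and Küchler [9] for non-fractional equations with bounded delay, and to Brockwell and Lindner [3] for ARMA equations. Vollenbröker [12] treats ARMA equations with fractionally integrated noise, where the moment exponent $1/(1-\beta)$ already arises from the series defining the noise. Drapatz [5] characterizes when spatial ARMA equations have *linear* solutions. Sufficient conditions for non-fractional drifts are in [2] (unbounded delay) and [8] (fractional Brownian noise). None of these results covers (1).

### New results

**Theorem 1.** *For arbitrary $\beta,\eta,L$ as above, (1) has an integrable solution if and only if the following three conditions hold.*

- **(E1)** $E|L_1|<\infty$ *and* $EL_1=0$.
- **(E2)** $\int_{\mathbb R}|\Delta(y)|^{-2}dy<\infty$.
- **(E3)** *The function $g\in L^2$ with $\hat g=1/\Delta$ satisfies $\iint\min(|xg(u)|^2,|xg(u)|)\,\nu(dx)\,du<\infty$.*

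*Suppose they hold, and put $G_t=\int_{\mathbb R}g(t-u)\,dL_u$.*

*(a) The integrable solutions are exactly the processes $G+H$, where $H$ is independent of $L$ and is an integrable solution of (1) with zero noise.*

*(b) A causal integrable solution exists if and only if $1/(z^\beta h(z))$ belongs to the Hardy space $H^2$ of the right half-plane. In that case $g=0$ on $(-\infty,0)$ and $G$ is causal.*

*(c) $G-L$ has a locally absolutely continuous version. In particular, in the causal case $G$ is a semimartingale.*

**Corollary 2.** *A centered, square-integrable, purely non-deterministic solution exists if and only if $EL_1=0$, $EL_1^2<\infty$ and (E2) holds. It is then unique and equals $G$.*

The criterion can usually be made explicit. For $d>0$ consider the condition
$$
d<\tfrac12,\qquad E|L_1|^{1/(1-d)}<\infty,\qquad EL_1=0. \tag{M$_d$}
$$
Say that $y_j\in Z$ has *order* $d_j>0$ if $\Delta(y)=(i(y-y_j))^{d_j}\hat\mu_j(y)$ near $y_j$, for a finite complex measure $\mu_j$ with $\hat\mu_j(y_j)\ne0$.

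**Theorem 3.** *Let $\eta$ be any finite signed measure.*

*(a) If an integrable solution exists, then (M$_\beta$) holds.*

*(b) Suppose $Z$ is finite, each of its points has an order, and $d$ is the largest order. Then an integrable solution exists if and only if (M$_d$) holds.*

*(c) Suppose $h$ has no zero on the imaginary axis. Then an integrable solution exists if and only if (M$_\beta$) holds. The integrable solutions are then the processes $G_t+U$, with $U$ an integrable random variable independent of $L$. The process $G$ is causal if and only if $h$ has no zero in $\operatorname{Re}z>0$.*

The last theorem makes no integrability assumption on $X$ or $L$.

**Theorem 4.** *Assume*
$$
|\eta|([R,\infty))=O\big(R^{-\max(\beta,1/2)}\big). \tag{T}
$$
*Then (1) has a solution if and only if $h$ has no zero on the imaginary axis and (M$_\beta$) holds. The solutions are then exactly the processes $G_t+U$, with $U$ an arbitrary random variable independent of $L$.*

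The first-moment assumption of [4] implies (T). So Theorem 4 settles existence and uniqueness for all delay measures considered there, and it answers the uniqueness question for stable noise. Section 7 shows that, for $\beta<1/2$, the exponent $1/2$ in (T) cannot be lowered. I do not classify non-integrable solutions when (T) fails.

The main difficulty is necessity. A solution is not assumed to be a moving average, or even a function of $L$. It need not have a spectral representation, and $Z$ may be infinite. We first show, by counting sign patterns, that solutions of the homogeneous equation are independent of the noise. This step is modelled on Pinsker's theorem that zero-entropy processes are independent of i.i.d. ones. We then resample the noise, as in the Hoeffding and Efron–Stein decompositions, to show that the remaining part of any solution is linear.

## 2. Preliminaries

We identify $L^1$ functions with measures and write $\|\mu\|$ for total variation. Put $\tau_\mu(R)=|\mu|(\{|t|\ge R\})$, and let $\mu^T$ be the restriction of $\mu$ to $[-T,T]$. Constants $c,C>0$ may change from line to line.

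Identities between processes hold almost surely at each fixed time, hence almost surely at almost every time. Joint laws of values and integrals of measurable processes are determined by their finite-dimensional distributions. A stationary process with locally integrable paths may be regarded as a random element of the Polish space $L^1_{\rm loc}$. Its values are recovered as $X_t=\lim_n n\int_{t-1/n}^tX_u\,du$, by Lebesgue's differentiation theorem and stationarity.

If $\eta=0$, a solution would make the family $(L_t)_{t>0}$ tight, which is impossible. All our existence criteria also fail in that case. So assume $\eta\ne0$.

### A convolution equation

Put $p_\alpha(t)=1_{t>0}\,t^{\alpha-1}/\Gamma(\alpha)$, $\gamma_\alpha(t)=e^{-t}p_\alpha(t)$ and $\gamma=\gamma_1$. For $r>0$ let
$$
k_r=p_{1-\beta}-p_{1-\beta}(\cdot-r),\qquad A_r=\delta_0-\delta_r-k_r*\eta .
$$
Equation (1) says that $(A_r*X)(t)=L_t-L_{t-r}$. Direct computation gives
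$$
\|k_r\|=Cr^{1-\beta},\qquad \tau_{k_r}(R)\le CrR^{-\beta},\qquad \hat A_r(y)=\frac{1-e^{-iyr}}{iy}\,\Delta(y). \tag{2}
$$
Let $w(t)=1_{t>0}\,t^{-\beta}(1+t)^{-1}$. The mean value theorem gives $|k_1|\ge cw$. Splitting the integral at $r=t/2$ also gives $\int_0^\infty e^{-r}|k_r(t)|\,dr\le Cw(t)$.

Any solution therefore satisfies $w*|\eta|*|X|<\infty$. Since $w$ decreases on $(0,\infty)$, we have $(w*|\eta|)(t)\ge cw(t)$ for large $t$. It follows that $X$ has locally integrable paths and that $V=|X|$ satisfies
$$
J_T:=\int_T^\infty V_{-u}\,u^{-1-\beta}du<\infty\quad\text{a.s., for all }T>0. \tag{3}
$$
These bounds allow us to integrate $(A_r*X)(t)=L_t-L_{t-r}$ against $e^{-r}dr$. With $k=\int_0^\infty e^{-r}k_r\,dr$, the result is
$$
a*X=L-\gamma*L,\qquad a=\delta_0-\gamma-k*\eta,\qquad \hat k=\frac{(iy)^\beta}{1+iy},\qquad \hat a=\frac{\Delta}{1+iy}. \tag{4}
$$
Since $|\Delta(y)|\sim|y|$ at infinity, $Z$ is compact. It is symmetric because $a$ is real. It has Lebesgue measure zero by the F. and M. Riesz theorem, because $\hat a$ is the boundary function of a nonzero bounded analytic function.

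### Two settings

We treat two settings in parallel.

* **Setting I.** The solution is integrable and $\eta$ is arbitrary. Let $\mathcal B$ be the set of all finite complex measures. Call a stationary measurable process $V\ge0$ *good* if $EV_0<\infty$.
* **Setting II.** The solution is arbitrary and $\tau_\eta(R)=O(R^{-\beta})$. Let $\mathcal B$ be the set of finite complex measures with $\tau_\mu(R)=O(R^{-\beta})$. Call a stationary measurable process $V\ge0$ *good* if (3) holds.

A real measurable process $Y$ is *admissible* if $|Y|$ is bounded by a finite sum of good processes. In both settings the solution is admissible, good processes satisfy (3), and $a\in\mathcal B$. Moreover $\mathcal B$ is a convolution algebra, since
$$
\tau_{\mu*\mu'}(R)\le\|\mu\|\,\tau_{\mu'}(R/2)+\|\mu'\|\,\tau_\mu(R/2). \tag{5}
$$

**Lemma 5.** *(a) If $\mu\in\mathcal B\cap(\delta_0+L^1)$ and $\hat\mu$ has no real zero, then $\mu$ is invertible in $\mathcal B$.*

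*(b) If $\kappa$ is a Schwartz function with $\hat\kappa=1$ near $Z$, then $\delta_0-\kappa=b*a$ for some $b\in\mathcal B$.*

*Proof.* (a) Wiener's lemma gives an inverse $b\in\delta_0+L^1$, which settles Setting I. In Setting II choose $T$ so that $\sigma=\delta_0-\mu*b^T\in\mathcal B$ has norm less than $1$. Then
$$
\tau_{\sigma^{*n}}(R)\le n\|\sigma\|^{n-1}\tau_\sigma(R/n)\le Cn^2\|\sigma\|^{n-1}R^{-\beta}.
$$
Hence $b=b^T*\sum_{n\ge0}\sigma^{*n}\in\mathcal B$.

(b) Choose a Schwartz function $\psi$ such that $\hat\psi\ge0$, $\hat\psi>0$ on $Z$, and $\hat\psi=0$ wherever $\hat\kappa\neq1$. Let $\check a$ be the reflection of $a$. The measure $a*\check a+\psi$ has transform $|\hat a|^2+\hat\psi>0$, so (a) applies to it. Take $b=(\delta_0-\kappa)*\check a*(a*\check a+\psi)^{-1}$. ∎

The next lemma replaces $L^1$ estimates when there are no moments.

**Lemma 6.** *Let $Y$ be admissible.*

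*(a) If $\mu\in\mathcal B$ has support bounded below, then $|\mu|*|Y|<\infty$.*

*(b) Let $\mu_T$, $T\ge1$, be supported in $[-T,\infty)$, with $\|\mu_T\|\to0$ as $T\to\infty$. In Setting II assume also that $\tau_{\mu_T}(R)\le C(T+R)^{-\beta}$ for all $R\ge0$. Then $(\mu_T*Y)(t)\to0$ in probability, uniformly in $t$.*

*(c) If $a*Y=0$ and $m=b*a$ with $b\in\mathcal B$, then $(m^T*Y)(t)\to0$ in probability, uniformly in $t$.*

*Proof.* In Setting I, (a) and (b) follow by taking expectations.

In Setting II, let $V$ be good. Let $\mu$ be a positive measure on $[T,\infty)$ with $\tau_\mu(R)\le R^{-\beta}$ for all $R>0$. We claim that for all $s,\varepsilon>0$,
$$
P\big((\mu*V)(0)>\varepsilon\big)\le P(J_T>s)+s/\varepsilon. \tag{6}
$$
By stationarity,
$$
n(u):=E[V_{-u};\,J_u\le s]=E\Big[V_0;\ \int_0^\infty V_{-v}(u+v)^{-1-\beta}dv\le s\Big].
$$
Thus $n$ is nondecreasing, and its superlevel sets are half-lines. The tail bound on $\mu$ now gives
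$$
\int n\,d\mu\le\beta\int_0^\infty n(u)u^{-1-\beta}du=\beta\,E\int_0^\infty V_{-u}u^{-1-\beta}1_{\{J_u\le s\}}\,du\le s.
$$
The last step uses that the inner integral is at most $s$, by the definition of $J_u$. Since $J_u\le J_T$ for $u\ge T$, we obtain $E[(\mu*V)(0);J_T\le s]\le s$. Markov's inequality gives (6).

For (a), translate $|\mu|$ into $[1,\infty)$, multiply it by a small constant, and let $\varepsilon\to\infty$ and then $s\to\infty$ in (6).

For (b), translate $|\mu_T|$ by $2T$. The resulting measure lives on $[T,\infty)$ and has tail at most $CR^{-\beta}$, uniformly in $T$. Since $J_T\to0$ almost surely, we may let $T\to\infty$ and then $s\to0$ in (6). Stationarity of $V$ justifies the translations and gives uniformity in $t$.

For (c), in either setting, (a) and Fubini's theorem give $(b^T*a)*Y=0$. So $m^T*Y=\mu_T*Y$, where
$$
\mu_T=m^T-b^T*a=(b-b^T)*a-(m-m^T).
$$
This measure is supported in $[-T,\infty)$ and its norm tends to zero. In Setting II its norm is $O(T^{-\beta})$, and $|\mu_T|\le|m|+|b|*|a|\in\mathcal B$. So (b) applies. ∎

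## 3. Homogeneous solutions are independent of the noise

**Lemma 7.** *Let $Y$ be admissible with $a*Y=0$. Let $(\omega_j)_{j\in\mathbb Z}$ be i.i.d. random elements. Suppose that, for some integer $q\ge1$, the joint law of $(Y,\omega)$ is invariant under shifting both by $q$. Then each $Y_t$ is independent of $\omega$.*

*Proof.* By translating $Y$ we may take $t=0$. Fix $\varepsilon\in(0,1/2)$.

*Approximation from a space of small dimension.* Since $Z$ is compact, symmetric and null, there is a real even Schwartz function $\kappa$ such that $\hat\kappa=1$ near $Z$ and $\hat\kappa$ is supported in finitely many intervals of total length less than $\varepsilon/q$. Let $T=qN$, where $N\to\infty$. By Lemmas 5(b) and 6(c), $Y_t-(\kappa^T*Y)(t)\to0$ in probability, uniformly in $t$.

Poisson summation gives
$$
\tilde\kappa_T(t):=\sum_{j\in\mathbb Z}\kappa(t+4Tj)=\frac1{4T}\sum_{n\in\mathbb Z}\hat\kappa\Big(\frac{\pi n}{2T}\Big)e^{i\pi nt/(2T)}.
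$$
For large $N$ the last sum has at most $\varepsilon N$ nonzero terms. Hence
$$
P_T(t)=\int_{-T}^{2T}\tilde\kappa_T(t-u)Y_u\,du
$$
belongs to a deterministic real vector space of functions of dimension at most $\varepsilon N$.

On $[-2T,2T]$ we have $|\tilde\kappa_T-\kappa^T|\le CT^{-2}$. Also $T^{-2}\int_{-T}^{2T}|Y_u|\,du\to0$ in probability. Indeed, for good $V$, the integral $\int_{-T}^{2T}V_u\,du$ has the law of $\int_T^{4T}V_{-u}\,du\le(4T)^{1+\beta}J_1$. Therefore
$$
Y_t-P_T(t)\to0\quad\text{in probability, uniformly in }t\in[0,T]. \tag{7}
$$

*Counting.* Fix $x$ with $P(Y_0=x)=0$, and put $s_n=1\{P_T(qn)>x\}$ for $1\le n\le N$. By (7), $P(s_n\ne1\{Y_{qn}>x\})\to0$ uniformly in $n$.

If $v$ ranges over a subspace of $\mathbb R^N$ of dimension at most $D\le N$, there are at most $(eN/D)^D$ sets $\{n:v_n>0\}$. This is Dudley's bound on the VC dimension combined with the Sauer–Shelah lemma [6, Chapter 4]. So for large $N$ the vector $(s_n)$ lies in a deterministic set $\Sigma\subset\{0,1\}^N$ with
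$$
\log|\Sigma|\le2\varepsilon N\log\frac e{2\varepsilon}.
$$

Let $W_0$ be a centered function of $(\omega_j)_{|j|\le m}$ with $|W_0|\le1$, and let $W_n$ be its shift by $qn$. The $W_n$ with $n$ in one residue class modulo $2m+1$ are independent. Hölder's inequality and Hoeffding's lemma give, for each fixed $\sigma\in\Sigma$ and real $\lambda$,
$$
E\exp\Big(\lambda\sum_{n=1}^N\sigma_nW_n\Big)\le\exp\big((2m+1)N\lambda^2/2\big).
$$
Consequently $E\max_{\sigma\in\Sigma}|\sum_n\sigma_nW_n|\le\sqrt{2(2m+1)N\log(2|\Sigma|)}$. By shift invariance,
$$
|E[W_0;Y_0>x]|=\lim_{N\to\infty}\frac1N\Big|E\sum_{n=1}^Ns_nW_n\Big|\le\sqrt{4(2m+1)\,\varepsilon\log\frac e{2\varepsilon}}.
$$
Letting $\varepsilon\to0$ gives $E[W_0;Y_0>x]=0$. This holds for all such $W_0$ and a dense set of $x$, which proves independence. ∎

## 4. Every solution is linear in the noise

We first record the facts about stochastic integrals that we use. Let $\varphi(s)=|s|^2$ for $|s|\le1$ and $\varphi(s)=2|s|-1$ otherwise. This function is convex and comparable to $\min(|s|^2,|s|)$. Put $\Phi_f(x)=\int\varphi(xf(u))\,du$. Jensen's inequality and $\varphi(2s)\le4\varphi(s)$ give
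$$
\Phi_{\mu*f}(x)\le\Phi_f(\|\mu\|x),\qquad \Phi_{f_1+f_2}\le2\Phi_{f_1}+2\Phi_{f_2}. \tag{8}
$$

Under (E1), let $\mathcal L$ be the space of real $f\in L^2$ with $\int\Phi_f\,d\nu<\infty$. It contains $L^1\cap L^2$, and (E3) says that $g\in\mathcal L$. For $f\in\mathcal L$, the process $(f\cdot L)_t=\int f(t-u)\,dL_u$ is well defined, stationary, integrable and centered [10, Theorem 3.3]. It is continuous in probability, and we take a measurable version. For a finite signed measure $\mu$ we have $\mu*f\in\mathcal L$ by (8), and the stochastic Fubini theorem [1, Theorem 3.1] gives
$$
\mu*(f\cdot L)=(\mu*f)\cdot L. \tag{9}
$$
Finally, an infinitely divisible law has a finite $p$th absolute moment if and only if its Lévy measure integrates $|x|^p1_{|x|>1}$ [11, Theorem 25.3].

**Proposition 8.** *Let $X$ be a solution, in either setting. Then:*

*(i) $L_T/T\to0$ in probability as $T\to\infty$.*

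*(ii) (E2) holds, and $\beta<1/2$.*

*(iii) $\iint\min(1,|xg(u)|^2)\,\nu(dx)\,du<\infty$. In Setting I, (E3) holds.*

*(iv) If (E1) and (E3) hold, then $X-G$ is stationary and independent of $L$.*

*Proof.* We have
$$
\frac{L_T}T=\frac{X_T-X_0}T-\big(T^{-1}k_T*\eta*X\big)(T).
$$
By (2) and (5), Lemma 6(b) applies to $T^{-1}k_T*\eta$. This proves (i). In particular $L$, being nonzero, is not deterministic.

**Step 1: splitting off an independent part.** Write $\theta_tL=L_{t+\cdot}-L_t$. Encode $L$ by the i.i.d. pieces $\ell_j=(L_{j+s}-L_j)_{0\le s\le1}$, $j\in\mathbb Z$. Equation (1) expresses the increments of $L$ as a shift-equivariant function of $X$. Hence the law of $(X_{t+\cdot},\theta_tL)$ does not depend on $t$.

Let $F(L)$ be the unique number $x$ with $E[\arctan(X_0-x)\mid L]=0$. Then $F(\theta_tL)$ is the corresponding number for $X_t$. Define the stationary measurable process
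$$
H_t=X_t-F(\theta_tL).
$$
We claim that $H$ is independent of $L$.

On an extension of the probability space, let $X,X^{(1)},X^{(2)},\dots$ be conditionally i.i.d. given $L$. Since $\theta_tL$ and $L$ generate the same $\sigma$-field, these processes are jointly stationary with the increments of $L$. Each satisfies (4). So Lemma 7, with $\omega=\ell$, applies to every finite linear combination of time shifts of the differences $X^{(j)}-X$. By the Cramér–Wold device, the whole family of differences is independent of $L$.

By the conditional law of large numbers, $H_t$ is the unique root $x$ of
$$
\lim_{n\to\infty}\frac1n\sum_{j=1}^n\arctan\big(X^{(j)}_t-X_t+x\big)=0.
$$
Thus $H$ is a function of the differences, and the claim follows.

**Step 2: additivity.** Let $L'$ be a copy of $L$, independent of $(X,L)$, with pieces $\ell'_j$. For $S\subset\mathbb Z$, form $L^S$ by replacing $\ell_j$ with $\ell'_j$ for $j\in S$. Put
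$$
X^S_t=F(\theta_tL^S)+H_t.
$$
By Step 1, $(X^S,L^S)$ has the law of $(X,L)$. So $X^S$ is admissible and satisfies (4) with noise $L^S$.

If $1_{S_n}\to1_S$ pointwise, then $X^{S_n}_t\to X^S_t$ in probability. To see this, approximate $F(\theta_tL)$ in probability by a function of finitely many pieces.

Let $S,S'$ be disjoint and $q$-periodic, and put
$$
Q=X-X^S-X^{S'}+X^{S\cup S'}.
$$
The four noises cancel, so $a*Q=0$. The process $H$ also cancels, so $Q_t$ is a function of the i.i.d. sequence $\omega_j=(\ell_j,\ell'_j)$. By Lemma 7, $Q_t$ is independent of that sequence, and is therefore constant. Exchanging $\ell_j$ and $\ell'_j$ for $j\in S$ preserves the law and changes the sign of $Q_t$. Hence $Q_t=0$.

For finite disjoint $S,S'$, apply this to $S+q\mathbb Z$ and $S'+q\mathbb Z$ and let $q\to\infty$. Again $Q_t=0$. With $D^j=X-X^{\{j\}}$, we obtain for finite $S$
$$
D^j=X^S-X^{S\cup\{j\}}\quad(j\notin S),\qquad X-X^S=\sum_{j\in S}D^j. \tag{10}
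$$

By definition, $D^j_t$ is a function of $(\ell,\ell'_j)$. Letting $S\uparrow\mathbb Z\setminus\{j\}$ in (10) shows that it is almost surely also a function of $(\ell',\ell_j)$. These two collections are conditionally independent given $\omega_j$, so $D^j_t$ is a function of $\omega_j$ alone. The processes $D^j$ are therefore independent. They are symmetric, and $D^j_{j+\cdot}$ has the law of $D^0$.

**Step 3: square summability.** This step is the classical cotype 2 argument for $L^1$. Write $\|\cdot\|_1$ for the norm of $L^1[0,1]$. For finitely many $x_j\in L^1[0,1]$ and independent fair signs $\epsilon_j$, put
$$
R=\Big\|\sum\epsilon_jx_j\Big\|_1,\qquad B=\Big\|\big(\sum x_j^2\big)^{1/2}\Big\|_1.
$$
Khintchine's inequality gives $ER\ge B/2$. Minkowski's inequality gives $ER^2\le B^2$ and $\sum\|x_j\|_1^2\le B^2$. By the Paley–Zygmund inequality, $P(R\ge B/4)\ge1/16$.

Apply this conditionally to the independent symmetric processes $D^j$. By (10), for every finite $S$ and every $K>0$,
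$$
P\Big(\sum_{j\in S}\|D^j\|_1^2>16K^2\Big)\le16\,P(\|X-X^S\|_1>K)\le32\,P(\|X\|_1>K/2).
$$
Thus $\sum_j\|D^j\|_1^2<\infty$ almost surely. By independence, $\sum_jE\min(1,\|D^j\|_1^2)<\infty$. Since $\|D^j\|_1$ has the law of $\|D^0\|_{L^1[-j,1-j]}$, it follows that
$$
\sum_j\|D^0\|^2_{L^1[j,j+1]}<\infty\quad\text{a.s.}
$$
Young's inequality for sequences now gives $\gamma*|D^0|\in L^2(\mathbb R)$ almost surely.

**Step 4: the kernel.** Put $\tilde L=L-L'$ and $\Lambda=L-L^{\{0\}}$. The path $\Lambda$ equals $\tilde L$ on $[0,1]$ and is constant on either side. Its distributional derivative $\dot\Lambda$ has compact support, and its Fourier transform is the continuous function
$$
\lambda(y)=\int_0^1e^{-iyu}\,d\tilde L_u.
$$
By (4), $a*D^0=\Lambda-\gamma*\Lambda=\gamma*\dot\Lambda$. Convolve with $\gamma$ and take Fourier transforms, which Step 3 permits. Almost surely,
$$
\widehat{\gamma*D^0}(y)=\frac{\lambda(y)}{(1+iy)\Delta(y)}\quad\text{for a.e. }y,\qquad\text{and this function is in }L^2. \tag{11}
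$$
For each $y_0$, the variable $\operatorname{Re}\lambda(y_0)=\int_0^1\cos(y_0u)\,d\tilde L_u$ is nonzero with positive probability, because $L$ is not deterministic. So (11) shows that $1/\Delta$ is square integrable near $y_0$. Since $|\Delta(y)|\sim|y|$ at infinity, (E2) follows. Since $|\Delta(y)|\le C|y|^\beta$ near zero, $\beta<1/2$. This proves (ii).

Now $1/h(iy)=(iy)^\beta/\Delta(y)$ is in $L^2$, and $iy\hat g=1+\hat\eta/h(iy)$. Hence
$$
\dot g=\delta_0+\rho,\qquad\text{where }\rho\in L^2,\quad\hat\rho=\hat\eta/h(iy). \tag{12}
$$
In particular $g$ is locally of bounded variation. Applying $1+d/dt$ to $\gamma*D^0$ in (11) gives $D^0=g*\dot\Lambda$. By integration by parts, $D^0_t=\int_0^1g(t-u)\,d\tilde L_u$ almost surely, for almost every $t$.

Choose $t$ so that this identity holds at every point of $t+\mathbb Z$. Shift it by integers, sum using (10), and let $S\uparrow\mathbb Z$. This gives
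$$
X_t-X_t^{\mathbb Z}=F(\theta_tL)-F(\theta_tL')=\lim_{n\to\infty}\int_{-n}^ng(t-u)\,d\tilde L_u\quad\text{in probability.} \tag{13}
$$
Let $\sigma^2$ be the Gaussian variance of $L$. The characteristic function of (13) is
$$
s\mapsto\exp\Big(-\sigma^2s^2\|g\|_2^2-2\iint\big(1-\cos(sxg(u))\big)\,\nu(dx)\,du\Big).
$$
By continuity at zero, the double integral is bounded for small $s$. Integrating it over such $s$ gives the first assertion of (iii).

So (13) is infinitely divisible, and its Lévy measure is the symmetrized image of $\nu(dx)\,du$ under $(x,u)\mapsto xg(u)$. In Setting I the left side of (13) is integrable. Hence $\iint|xg|1_{|xg|>1}\,\nu(dx)\,du<\infty$, and (E3) follows.

Finally assume (E1) and (E3), and put $G'=g\cdot L'$. Then (13) gives $F(\theta_tL)-G_t=F(\theta_tL')-G'_t$. The two sides are independent, so they are constant. By stationarity, $F(\theta_tL)-G_t$ equals the same constant for every $t$. Thus $X-G$ is $H$ plus a constant, which proves (iv). ∎

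## 5. Proofs of Theorem 1 and Corollary 2

**Necessity.** If $X$ is an integrable solution, then $L_1=(A_1*X)(1)$ is integrable. Proposition 8(i) and the law of large numbers give $EL_1=0$. Parts (ii) and (iii) give (E2) and (E3).

**Sufficiency.** By (2), $A_r*g=1_{[0,r)}$. By (9), $(A_r*G)(t)=L_t-L_{t-r}$. So $G$ is an integrable solution.

**Part (a).** Proposition 8(iv) shows that every integrable solution has the stated form. Conversely, $G+H$ satisfies (1) by linearity, and it is stationary by independence.

**Part (b).** Let $X=G+H$ be causal. Conditioning $X_0-EX_0$ on $(L_u)_{u\ge0}$ gives $\int_0^\infty g(-u)\,dL_u=0$. Since $L$ is not deterministic, $g=0$ almost everywhere on $(-\infty,0)$. Conversely, if $g$ vanishes there, then $G$ is causal.

If $g$ vanishes on $(-\infty,0)$, its Laplace transform is in $H^2$. It equals $1/(z^\beta h(z))$ because $a*g=\gamma$. Conversely, if this function is in $H^2$, its boundary values are $1/\Delta$, and the Paley–Wiener theorem shows that $g$ vanishes on $(-\infty,0)$.

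**Part (c).** Write $\delta_0-\kappa=b*a$ as in Lemma 5(b), with $\kappa$ and $b$ real. Then
$$
\frac1{h(iy)}=\frac{\hat k}{\hat a}=\hat k\,\hat b+\hat k\,(1+iy)\hat\kappa\,\hat g.
$$
So the function in (12) is $\rho=\eta*\big(b*k+k*(\kappa+\dot\kappa)*g\big)$. Since $|k|\le Cw$ and $\beta<1/2$, we have $k\in L^1\cap L^2\subset\mathcal L$. Hence $\rho\in\mathcal L$. By (9) and (12),
$$
G_t-G_s=L_t-L_s+\int_s^t(\rho\cdot L)_u\,du.
$$
This completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** We use Krein's criterion [7]: a nonzero centered, $L^2$-continuous stationary process is purely non-deterministic if and only if it has a spectral density $f$ with $\int\log f(y)\,(1+y^2)^{-1}dy>-\infty$.

A square-integrable solution forces $EL_1^2<\infty$, since $L_1=(A_1*X)(1)$. The other conditions are necessary by Theorem 1.

Conversely, the stated conditions imply (E3). The spectral density of $G$ is a positive multiple of $|\Delta|^{-2}\ge c(1+|y|)^{-2}$, so $G$ is purely non-deterministic.

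Let $G+H$ be another such solution. Since $a*H=0$, the spectral measure of $H$ is carried by the null set $Z$. By independence it is dominated by the spectral measure of $G+H$, which is absolutely continuous. So $H=0$. ∎

## 6. Proofs of Theorems 3 and 4

**Proof of Theorem 3(a).** We already know that $\beta<1/2$ and $EL_1=0$. For $T\ge1$ we have $A_T*g=1_{[0,T)}$ and $\|A_T\|\le CT^{1-\beta}$. By (8),
$$
T=\Phi_{A_T*g}(1)\le\Phi_g(CT^{1-\beta}).
$$
Thus $\Phi_g(x)\ge c|x|^{1/(1-\beta)}$ for large $|x|$, and (E3) gives the required moment. ∎

**Proof of Theorem 3(b).** Here (E2) is equivalent to $d<1/2$, which we now assume. Since $\Phi_g(x)\le x^2\|g\|_2^2$, it suffices to show that $\Phi_g(x)\asymp|x|^{1/(1-d)}$ as $|x|\to\infty$.

Choose Schwartz functions $\kappa_j$ whose transforms equal $1$ near $y_j$ and have small, disjoint supports. By the local form of Wiener's lemma, $\hat\kappa_j/\hat\mu_j$ is the transform of an $L^1$ function. Write that function as $e^{iy_jt}f_j(t)$, so that $\int f_j=1/\hat\mu_j(y_j)\ne0$.

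Since $p_{d_j}\in L^1+L^2$ has transform $(iy)^{-d_j}$,
$$
(\kappa_j*g)(t)=e^{iy_jt}(p_{d_j}*f_j)(t).
$$
Lemma 5(b), applied to $\sum\kappa_j$, together with $a*g=\gamma$, gives
$$
g=b*\gamma+\sum_j\kappa_j*g,\qquad b*\gamma\in L^1. \tag{14}
$$
By scaling, $\Phi_{p_\alpha}(x)=C_\alpha|x|^{1/(1-\alpha)}$ with $C_\alpha<\infty$ for $0<\alpha<1/2$. Also $\Phi_{b*\gamma}(x)\le C|x|$. The upper bound follows from (8) and (14).

For the lower bound, choose $j$ with $d_j=d$. Translation is continuous in $L^1+L^2$, so as $T\to\infty$,
$$
T^{1-d}(p_d*f_j)(Tt)=\int p_d(t-u/T)f_j(u)\,du\longrightarrow p_d(t)\int f_j \tag{15}
$$
in that space, and hence in measure on $[0,1]$. Taking $T=|x|^{1/(1-d)}$ gives $\Phi_{\kappa_j*g}(x)\ge cT$ for large $|x|$. The lower bound for $\Phi_g$ follows from (8). ∎

For $0<\alpha<1$, define $\pi_\alpha=\sum_{n\ge0}\binom\alpha n(-\gamma)^{*n}\in\delta_0+L^1$. Its Laplace transform is $(z/(1+z))^\alpha$. Since $|\binom\alpha n|\le Cn^{-1-\alpha}$ and $\tau_{\gamma^{*n}}(R)\le\min(1,n/R)$, we have
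$$
\tau_{\pi_\alpha}(R)=O(R^{-\alpha}). \tag{16}
$$
Put $\chi=\pi_{1-\beta}-\gamma_{1-\beta}*\eta$. Then $\chi\in\delta_0+L^1$ and $\hat\chi(y)=h(iy)/(1+iy)^{1-\beta}$. In particular, if $h$ has no zero on the imaginary axis, then $Z=\{0\}$ and this zero has order $\beta$.

**Lemma 9.** *Suppose $\beta<1/2$ and $h$ has no zero on the imaginary axis. In either setting, an admissible $Y$ with $a*Y=0$ is constant in time.*

*Proof.* By (16), $\pi_{1-\beta}$ and $\chi$ belong to $\mathcal B$. By Lemma 5(a), so does $b=\pi_{1-\beta}*\chi^{-1}$. Comparing transforms gives $b*a=\delta_0-\gamma$. Lemma 6(a) and (c) then give $Y=\gamma*Y$. The process $\gamma*Y$ is locally absolutely continuous, and its derivative $Y-\gamma*Y$ vanishes almost everywhere. ∎

**Proof of Theorem 3(c).** The existence criterion is part (b) with $d=\beta$. Constants solve the homogeneous equation because $\int k_r=0$. So Theorem 1(a) and Lemma 9 give the description of all integrable solutions.

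If $h$ has no zero in the closed half-plane, then $|h(z)|\ge c(1+|z|)^{1-\beta}$ there, and $1/(z^\beta h(z))\in H^2$. A zero in the open half-plane rules this out. Apply Theorem 1(b). ∎

**Proof of Theorem 4.** If the conditions hold, $G$ is a solution by Theorem 3(c). So is $G+U$, for every $U$ independent of $L$.

Conversely, let $X$ be any solution. By (T) we are in Setting II, so Proposition 8 gives (E2) and $\beta<1/2$. By (T),
$$
|\hat\eta(y)-\hat\eta(y')|\le\int\min(2,v|y-y'|)\,|\eta|(dv)\le C|y-y'|^{1/2}.
$$
Thus $y\mapsto h(iy)$ is locally Hölder continuous of order $1/2$. If $h(iy_0)=0$, then $|\Delta(y)|^{-2}\ge c|y-y_0|^{-1}$ near $y_0$, contradicting (E2). So $h$ has no zero on the imaginary axis.

Now (14) reads $g=b*\gamma+p_\beta*f$, with $f\in L^1$ and $\int f\ne0$. The function $T^{1-\beta}(b*\gamma)(T\,\cdot)$ tends to zero in $L^1$. By (15), $T^{1-\beta}g(T\,\cdot)$ converges in measure on $[0,1]$ to a nonzero multiple of $p_\beta$. Hence, for large $|x|$,
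$$
\int\min(1,|xg(u)|^2)\,du\ge c|x|^{1/(1-\beta)}.
$$
Proposition 8(iii) gives $E|L_1|^{1/(1-\beta)}<\infty$, and Proposition 8(i) then gives $EL_1=0$. This is (M$_\beta$).

By Theorems 3(c) and 1, conditions (E1)–(E3) hold. The process $X-G$ is admissible and satisfies $a*(X-G)=0$. It is constant in time by Lemma 9, and independent of $L$ by Proposition 8(iv). ∎

## 7. Sharpness of the tail condition

Fix $0<\beta<d<1/2$. We construct $\eta$ with $\tau_\eta(R)=O(R^{-d})$ for which the conclusion of Theorem 4 fails.

Let $m=(e^{it}\pi_d)*(e^{-it}\pi_d)$. This is a real measure on $[0,\infty)$ with Laplace transform
$$
M(z)=\Big(\frac{z-i}{1+z-i}\Big)^d\Big(\frac{z+i}{1+z+i}\Big)^d.
$$
Every term with $n\ge1$ in the series for $\pi_d$ has a convolution factor $\gamma$, and $e^{\pm it}\gamma=\gamma*(\delta_0\pm ie^{\pm it}\gamma)$. Hence $m=\delta_0-\gamma*\sigma$ for a finite real measure $\sigma$ on $[0,\infty)$. The estimate used for (16) shows that $m$ and $\sigma$ have tails $O(R^{-d})$.

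Define
$$
\eta=\pi_{1-\beta}*\gamma_\beta*\sigma-m.
$$
Then $\tau_\eta(R)=O(R^{-d})$. The Laplace transform of $\eta$ is $z^{1-\beta}(1-M(z))-M(z)$, so
$$
h(z)=(1+z^{1-\beta})M(z).
$$
Thus $Z=\{0,1,-1\}$, with orders $\beta,d,d$. By Theorem 3(b), an integrable solution exists if and only if $EL_1=0$ and $E|L_1|^{1/(1-d)}<\infty$.

For Brownian noise, for example, a solution exists although $h(\pm i)=0$. Uniqueness up to a random constant also fails: if $\Theta$ is uniform on $[0,2\pi]$ and independent of $L$, then $G_t+\cos(t+\Theta)$ is another solution. Since $d$ can be arbitrarily close to $1/2$, the exponent $1/2$ in (T) is sharp.
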